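# A short proof of the Millot–Pisante theorem on the three-dimensional Ginzburg–Landau vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millot and Pisante characterized the radial vortex among entire solutions $u:\mathbb R^3\to\mathbb R^3$ of the Ginzburg–Landau system by minimality, by energy growth, and by degree. We give a short proof of their full theorem. It uses no small-energy regularity, defect measures, bubbling analysis or uniqueness of tangent maps. It also shows that their growth assumption on local minimizers is unnecessary, as they conjectured.

## 1. Introduction

We consider entire solutions $u:\mathbb R^3\to\mathbb R^3$ of

$$\Delta u+(1-|u|^2)u=0. \tag{1}$$

Weak solutions in $H^1_{\rm loc}$ are smooth. Write

$$q=1-|u|^2,\qquad e(u)=\tfrac12|\nabla u|^2+\tfrac14q^2,\qquad E(u,\Omega)=\int_\Omega e(u),\qquad \Theta=\sup_{R>0}\frac{E(u,B_R)}R .$$

We call $u$ a *local minimizer* if $E(u,\Omega)\le E(u+\varphi,\Omega)$ for every bounded open set $\Omega$ and every $\varphi\in H^1_0(\Omega;\mathbb R^3)$.

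The *vortex* is the smooth solution $U(x)=f(|x|)\,x/|x|$ constructed in [1, 6, 8]. Its profile $f$ is increasing, has $f'(0)>0$, and satisfies

$$f''+\frac2rf'-\frac2{r^2}f+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1. \tag{2}$$

When $|u|\to1$ at infinity, $\deg_\infty u$ denotes the degree of $u/|u|$ on large spheres.

**Theorem.** *For an entire solution $u$ of (1), the following are equivalent.*

- (i) *$u$ is a nonconstant local minimizer and $\Theta<\infty$.*
- (ii) *$E(u,B_R)=4\pi R+o(R)$ as $R\to\infty$.*
- (iii) *$|u(x)|=1+O(|x|^{-2})$ as $|x|\to\infty$, and $\deg_\infty u=\pm1$.*
- (iv) *$u(x)=QU(x-x_0)$ for some $Q\in O(3)$ and $x_0\in\mathbb R^3$.*
- (v) *$u$ is a nonconstant local minimizer.*
- (vi) *$0<\Theta<8\pi$.*

### Previous results

The equivalence of (i)–(iv) is the main theorem of Millot and Pisante [14]. The planar classification of local minimizers is due to Mironescu [15] and Sandier [17]. Pisante [16] characterized the vortex and proved its local minimality in higher dimensions. Ignat and Nguyen [11] recently proved minimality of the radial solution in a ball. They use the minimality of $U$ from [14] as an input.

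The proof in [14] is the only proof of the full equivalence that I know. It quotes:

- the blow-down and energy quantization theory of Lin and Wang [13];
- the quantization theorem of Lin and Rivière [12];
- interior and boundary small-energy regularity;
- the Brezis–Coron–Lieb classification of minimizing tangent maps [3].

It then adds a dipole construction, a bound on the size of the vortex core, higher derivative estimates at infinity, and uniqueness of the tangent map. It concludes with Mironescu's division argument.

### What is new

Of these ingredients we keep only the division argument (§6). The others are replaced by three direct arguments.

1. One explicit competitor gives $\Theta\le\pi^4/4<8\pi$ for every local minimizer (§3).
2. The conservation law $\operatorname{div}(u\times\nabla u)=0$ and the isoperimetric inequality show that $0<\Theta<8\pi$ forces $\Theta=4\pi$ and the existence of a zero (§§4–5).
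3. Minimization under twisted periodic conditions produces a local minimizer with a zero, with no boundary analysis (§7).

The first argument also proves (v) ⇒ (i). This was conjectured in the introduction of [14], and I have not found it in the literature. The implication (vi) ⇒ (ii) already follows from [13], so only its proof is new.

Besides the stated properties of $U$, we use linear elliptic theory, textbook degree and mod 2 intersection theory, and the three classical facts (A)–(C) below. No lemma of [14] is used.

## 2. Preliminaries

Throughout, $u$ solves (1), and constants $C$ may depend on $u$.

**Pointwise bounds.** The function $h=|u|^2-1$ satisfies $\Delta h\ge2h^2$ where it is positive. Compare it on $B_R$ with the Keller–Osserman supersolution $12R^2(R^2-|x|^2)^{-2}$ and let $R\to\infty$. This gives $|u|\le1$. By interior estimates, each derivative of $u$ is bounded by a universal constant.

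Choose $r_0\ge2$ with $f(1+f)\ge1$ for $r\ge r_0$. In that region (2) gives

$$(1-\Delta)(1-f)\le 2r^{-2}\le(1-\Delta)(r_0^2r^{-2}).$$

The maximum principle then yields

$$1-f(r)=O(r^{-2}). \tag{3}$$

**Monotonicity.** Multiplying (1) by $x\cdot\nabla u$ gives Pohozaev's identity

$$\int_{\partial B_R}e(u)=\int_{\partial B_R}|u_r|^2+\frac1R\int_{B_R}\Big(e(u)+\frac{q^2}2\Big). \tag{4}$$

Equivalently,

$$\frac d{dR}\frac{E(u,B_R)}R=\frac1R\int_{\partial B_R}|u_r|^2+\frac1{2R^2}\int_{B_R}q^2 .$$

The same holds about any centre $x$, so $E(u,B_R(x))/R$ increases to $\Theta$. If $\Theta<\infty$, it follows that

$$E(u,B_R(x))\le\Theta R,\qquad \int_{\mathbb R^3}\frac{|u_r|^2}{|x|}<\infty,\qquad \frac1R\int_{B_R}q^2\le\int_R^\infty\frac{ds}{s^2}\int_{B_s}q^2\xrightarrow[R\to\infty]{}0. \tag{5}$$

**Maps on the sphere.** On $S^2$, let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and inner product, and put $D(X)=\frac12\|\nabla X\|^2$. Subscripts $1,2$ denote derivatives along a positively oriented orthonormal frame, defined almost everywhere. Let $\Pi$ be the $L^2$-orthogonal projection of tangent vector fields onto gradients, applied componentwise.

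**(A) The isoperimetric inequality** [19, 2]. Every smooth $X:S^2\to\mathbb R^3$ satisfies

$$4\pi\Big(\int_{S^2}X\cdot (X_1\times X_2)\Big)^2\le D(X)^3 .$$

**(B) Wente's lemma** [19, 18]. If smooth functions on $S^2$ satisfy $\Delta\phi=\alpha_1\beta_2-\alpha_2\beta_1$, then $2\pi\operatorname{osc}\phi\le\|\nabla\alpha\|\,\|\nabla\beta\|$.

To recall the proof, identify the complement of any two points conformally with the cylinder $\{(\tau,\theta)\}=\mathbb R\times S^1$. Stokes' theorem gives $\frac d{d\tau}\int\phi\,d\theta=\int\alpha\beta_\theta\,d\theta$. Apply Wirtinger's inequality and integrate in $\tau$.

**(C) Harmonic two-spheres** [5, 10]. If $\omega\in C^1(S^2;S^2)$ is weakly harmonic, that is, $\operatorname{div}(\omega\times\nabla\omega)=0$, then it is holomorphic or antiholomorphic. In particular $D(\omega)=4\pi|\deg\omega|$.

## 3. An energy bound for minimizers

**Proposition 1.** *Every local minimizer satisfies $\Theta\le\pi^4/4$.*

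Since $\pi^3<32$, this bound is less than $8\pi$. We push the direction of $u$ to a random pole by conformal maps. This deformation comes from Brezis, Coron and Lieb [3, §VII], who applied it to homogeneous harmonic maps. Here it is applied directly to $u$, and it leaves the potential energy unchanged. For universal bounds on minimizing harmonic maps, see also [9].

*Proof.* **Step 1: conformal maps.** For $p\in S^2$, let $\Phi_{p,s}$ be the time-$s$ flow on $S^2$ of the field $p^\top(y)=p-(p\cdot y)y$. In the Mercator coordinate $\tau$, defined by $p\cdot y=\tanh\tau$, the flow is $\tau\mapsto\tau+s$. Thus $\Phi_{p,s}$ is conformal, with factor

$$\lambda=\frac{\cosh\tau}{\cosh(\tau+s)},$$

and $\Phi_{p,s}(y)\to p$ as $s\to\infty$ unless $y=-p$.

Fix $y$, and let $\mathbb E$ denote the average over $p\in S^2$. Since $p\cdot y$ is uniform on $[-1,1]$, the variable $\tau$ has density $\frac12\operatorname{sech}^2\tau$. Together with rotational symmetry about $y$, this gives

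$$\mathbb E\lambda^2=1,\qquad \mathbb E(\lambda^2p^\top)=0,\qquad m(s):=\mathbb E(\lambda^2|p^\top|^2)=\frac12\int_{\mathbb R}\operatorname{sech}^2\tau\,\operatorname{sech}^2(\tau+s)\,d\tau. \tag{6}$$

The function $m$ is even, and $\int_{\mathbb R} e^{\pm\tau}\operatorname{sech}^2\tau\,d\tau=\pi$. Hence

$$\int_0^\infty m(s)\cosh s\,ds=\frac12\int_{\mathbb R}m(s)e^s\,ds=\frac{\pi^2}4. \tag{7}$$

**Step 2: the competitor in an annulus.** Let $1<R<R'$ and $\kappa=\frac\pi2(\frac1R-\frac1{R'})^{-1}$. Define $s(r)$ on $(R,R']$ by

$$\int_0^{s(r)}\operatorname{sech}\tau\,d\tau=\kappa\Big(\frac1r-\frac1{R'}\Big).$$

Then $s(R')=0$, $s(R+)=\infty$ and $-r^2s'=\kappa\cosh s$.

Write $\rho=|u|$, and $n=u/\rho$ where $u\neq0$. On the annulus $\Omega=\{R<|x|<R'\}$ set

$$w_p=\rho\,\Phi_{p,s(|x|)}(n),$$

with $w_p=0$ where $u=0$. This map is locally Lipschitz, equals $u$ on $\partial B_{R'}$, and has $|w_p|=|u|$. Because $\partial_s\Phi_{p,s}=d\Phi_{p,s}(p^\top)$, on $\{u\ne0\}$ we have

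$$|\nabla w_p|^2=|\nabla\rho|^2+\rho^2\lambda^2\,|\nabla n+p^\top\otimes\nabla s|^2 .$$

Almost everywhere on $\{u=0\}$, both $\nabla w_p$ and $\nabla u$ vanish. So (6) gives $\mathbb E\,e(w_p)=e(u)+\frac12\rho^2m(s)s'^2$. By (7),

$$\mathbb E\,E(w_p,\Omega)-E(u,\Omega)\le2\pi\int_R^{R'}m(s)s'^2r^2\,dr=\frac{\pi^3\kappa}2. \tag{8}$$

In particular $w_p\in H^1(\Omega)$ for almost every $p$. For all but countably many $p$, the set $\{x\in\partial B_R:u\ne0,\ n=-p\}$ has zero area. Taking radial limits, we see that for almost every $p$ the trace of $w_p$ on $\partial B_R$ is $\rho p$.

**Step 3: filling the ball.** In $B_R$ set

$$w_p=\big(1-\zeta(1-\rho)\big)p,\qquad \zeta=(|x|-R+1)_+ .$$

The traces on $\partial B_R$ agree, and $e(w_p)=0$ in $B_{R-1}$. In $B_R\setminus B_{R-1}$ we have $\rho\le|w_p|\le1$ and $|\nabla w_p|\le|\nabla u|+q$, so $e(w_p)\le5e(u)$.

Put $E(R)=E(u,B_R)$ and $c=\pi^4/4$. Compare $u$ with $w_p$ in $B_{R'}$, average using (8), and let $R'\to\infty$. This gives

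$$E(R)\le cR+5\big(E(R)-E(R-1)\big).$$

We finish by hole filling. For $F(R)=E(R)-c(R+5)$, the last inequality reads $F(R-1)\le\frac45F(R)$. Since $E(R)\le CR^3$,

$$F(R)\le(4/5)^\ell F(R+\ell)\to0\qquad(\ell\to\infty).$$

Thus $E(R)\le c(R+5)$, and $\Theta=\lim E(R)/R\le c$. ∎

## 4. Good spheres

For $\sigma\in S^2$ and $R=e^t$, write $g(t,\sigma)=u(R\sigma)$. Gradients of functions of $(t,\sigma)$ are taken in $\sigma$ only.

**Proposition 2.** *If $\Theta<\infty$, there is a sequence $R\to\infty$ along which*

$$\int_{\partial B_R}q^2\to0,\qquad |g|\to1\ \text{uniformly},\qquad D(g)\to\Theta, \tag{9}$$

*and the maps $n=g/|g|:S^2\to S^2$ satisfy*

$$D(n)\to\Theta,\qquad \|\Pi(n\times\nabla n)\|\to0. \tag{10}$$

*Proof.* We work with $t\ge1$. Put $a(t)=\|g_t\|$, so that $a^2=\int_{\partial B_R}|u_r|^2$. By (4) and (5),

$$\int_1^\infty a^2\,dt<\infty,\qquad D(g)+\frac14\int_{\partial B_R}q^2=\frac{a^2}2+\Theta+o(1). \tag{11}$$

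In particular $\|\nabla g\|\le C(1+a)$.

**Step 1: the modulus.** Equation (1) gives $\Delta q\ge-2|\nabla u|^2$. Since $\nabla u$ is bounded,

$$|\nabla q|^2\le\tfrac12\Delta(q^2)+Cq|\nabla u|.$$

Integrate against a cutoff function, and use Cauchy–Schwarz and (5):

$$\int_{B_R}|\nabla q|^2\le C\int_{B_{2R}}\big(R^{-2}q^2+q|\nabla u|\big)=o(R).$$

Hence $h(t)=\int_{\partial B_R}(q^2+|\nabla q|^2)$ satisfies $\int_{T-1}^Th\,dt\to0$, and so

$$\int_1^Th\,dt=o(T). \tag{12}$$

**Step 2: the conservation law.** By (1), $\operatorname{div}(u\times\nabla u)=0$ in $\mathbb R^3$. For $k=g\times g_t$ and $j=g\times\nabla g$, this gives

$$\int_{S^2}k=0,\qquad k_t+k+\operatorname{div}j=0 .$$

Direct differentiation also gives $j_t=\nabla k+2g_t\times\nabla g$.

Let $\eta$ be the mean-zero solution of $\Delta\eta=k$ on $S^2$. Then $j+\nabla(\eta_t+\eta)$ is divergence free, so $\Pi j=-\nabla(\eta_t+\eta)$. Differentiating $N(t)=\langle\nabla\eta,j\rangle$, we obtain

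$$N'+N=-\|\Pi j\|^2-\|k\|^2+2\langle\nabla\eta,g_t\times\nabla g\rangle .$$

By Poincaré's inequality $\|\nabla\eta\|\le a$, so $|N|\le Ca(1+a)$. Therefore

$$\|\Pi j\|^2\le-N'+Ca(1+a)\big(1+\|\nabla\eta\|_\infty\big). \tag{13}$$

**Step 3: a logarithmic bound.** We claim that

$$\|\nabla\eta\|_\infty\le C\min\{1+a\sqrt t,\ t\}. \tag{14}$$

The Green function of $S^2$ is $\frac1{2\pi}\log|\sigma-y|$. So $2\pi\nabla\eta(\sigma)$ is the tangential part of

$$\int_{S^2}k(y)\otimes\frac{\sigma-y}{|\sigma-y|^2}\,dy=\int_{\partial B_R}(u\times u_r)(z)\otimes\frac{x-z}{|x-z|^2}\,dz,\qquad x=R\sigma .$$

For the first bound, which is of Brezis–Gallouët type [4], split the left integral at $|\sigma-y|=1/R$. The near part is at most $C$, because $|k|\le CR$. The far part is at most $Ca\sqrt t$ by Cauchy–Schwarz.

For the second bound, apply the divergence theorem to the right integral. Excising $B_\varepsilon(x)$ creates only a boundary term $O(\varepsilon)$. Since $u\times\nabla u$ is divergence free, the integral is bounded by

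$$C\int_{B_{2R}(x)}\frac{|\nabla u(z)|}{|x-z|^2}\,dz .$$

The ball $B_1(x)$ contributes at most $C$. So does each of the $O(t)$ remaining dyadic shells, because $\int_{B_s(x)}|\nabla u|\le Cs^2$ by (5). This proves (14).

**Step 4: choice of the radii.** Insert (14) into (13), using the first bound when $a\le1$ and the second when $a>1$. We get

$$\|\Pi j\|^2\le-N'+C(a+ta^2).$$

Since $a\in L^2(1,\infty)$, we have $\int_1^Ta\,dt=O(\sqrt T)$. Dominated convergence gives $\int_1^Tta^2\,dt=o(T)$.

Let $T\to\infty$ through values with $a(T)\le1$, so that $N(T)$ is bounded. With (12) we find

$$\int_1^T\big(a^2+h+\|\Pi j\|^2\big)\,dt=o(T).$$

Hence $a$, $h$ and $\|\Pi j\|$ tend to zero along a common sequence $t\to\infty$.

Along this sequence $\int_{\partial B_R}q^2\to0$. As $q$ is globally Lipschitz, it follows that $\sup_{\partial B_R}q\to0$. Now (11) gives (9).

Finally, $h\to0$ implies $\|\nabla|g|\|\to0$. Thus $n-g\to0$ both uniformly and in $H^1(S^2)$. In particular $\|n\times\nabla n-j\|\to0$, and (10) follows. ∎

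## 5. Below $8\pi$, the degree determines the energy

**Proposition 3.** *Suppose a sequence of smooth maps $n:S^2\to S^2$ satisfies (10) with $\Theta<8\pi$. Then, along a subsequence, the maps have the same degree $d$, and $\Theta=4\pi|d|$.*

A harmonic map from $S^2$ to $S^2$ determines two possibly degenerate surfaces of constant mean curvature. This is Bonnet's classical construction; see [10]. We carry it out approximately and apply the isoperimetric inequality to each surface.

*Proof.* We omit the sequence index. Since $4\pi|\deg n|\le D(n)$, we may assume that the degree is a constant $d$.

By (10) and the Hodge decomposition of $n\times\nabla n$ on $S^2$, there are smooth mean-zero maps $b:S^2\to\mathbb R^3$ with

$$b_1=-n\times n_2+o(1),\qquad b_2=n\times n_1+o(1)\qquad\text{in }L^2 .$$

Taking the curl of the decomposition gives the exact equation $\Delta b=-2n_1\times n_2$. By (B), the maps $b$ are uniformly bounded.

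Set

$$X^\pm=\tfrac12(n\pm b),\qquad \xi^\pm=\tfrac12(n_1\mp n\times n_2).$$

Then $\xi^\pm\perp n$, and in $L^2$

$$X_1^\pm=\xi^\pm+o(1),\qquad X_2^\pm=\pm\, n\times\xi^\pm+o(1). \tag{15}$$

Since $4|\xi^\pm|^2=|\nabla n|^2\pm2\,n\cdot(n_1\times n_2)$, both $\|\xi^\pm\|^2$ and $D(X^\pm)$ converge to

$$A_\pm=\tfrac12(\Theta\pm4\pi d)\ge0 .$$

From (15) we also get, in $L^1$,

$$X_1^\pm\times X_2^\pm=\pm|\xi^\pm|^2n+o(1),\qquad X_1^+\times X_2^-+X_1^-\times X_2^+=o(1). \tag{16}$$

For smooth $X,Y:S^2\to\mathbb R^3$, Stokes' theorem for the 1-form $\det(X,Y,dX)$ gives

$$2\int Y\cdot(X_1\times X_2)=\int X\cdot(X_1\times Y_2+Y_1\times X_2).$$

Take $X=X^\pm$ and $Y=X^\mp$. The right side tends to zero, by (16) and the uniform bound on $X^\pm$. As $X^\pm=n-X^\mp$, it follows that

$$\int X^\pm\cdot(X_1^\pm\times X_2^\pm)=\int n\cdot(X_1^\pm\times X_2^\pm)+o(1)\to\pm A_\pm .$$

Now (A) yields $4\pi A_\pm^2\le A_\pm^3$. So each of $A_+$ and $A_-$ is either zero or at least $4\pi$. Their sum is $\Theta<8\pi$, so one of them is zero. This means $\Theta=4\pi|d|$. ∎

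## 6. Rigidity

This is Mironescu's division argument [15], also used in [14, 16]. We write it as a monotonicity formula, so that the only information needed at infinity is (9).

**Proposition 4.** *If $u(0)=0$ and $\Theta\le4\pi$, then $u=QU$ for some $Q\in O(3)$.*

*Proof.* Let $v(r,\sigma)=u(r\sigma)/f(r)$. By (1) and (2),

$$v_{rr}+\Big(\frac2r+\frac{2f'}f\Big)v_r+\frac{\Delta_{S^2}v+2v}{r^2}+f^2(1-|v|^2)v=0 .$$

Define

$$M(r)=\int_{S^2}\Big(\frac12|\nabla_\sigma v|^2-|v|^2-\frac{r^2}2|v_r|^2+\frac{r^2f^2}4(1-|v|^2)^2\Big).$$

Differentiating and using the equation for $v$ gives

$$M'(r)=\int_{S^2}\Big[\Big(r+\frac{2r^2f'}f\Big)|v_r|^2+\frac{(r^2f^2)'}4(1-|v|^2)^2\Big]\ge0. \tag{17}$$

Put $Q=\nabla u(0)/f'(0)$. As $r\to0$, we have $v\to Q\sigma$ in $C^1(S^2)$ and $rv_r\to0$ uniformly. Since $-\Delta_{S^2}(Q\sigma)=2Q\sigma$, it follows that $M(0+)=0$.

At the radii of Proposition 2, discard the term containing $v_r$. By (3) and (9),

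$$f(R)^2M(R)\le D(g)-\|g\|^2+\frac14\int_{\partial B_R}\big(q-(1-f^2)\big)^2\to\Theta-4\pi\le0 .$$

Thus $M\equiv0$. By (17), $v_r=0$ and $|v|=1$. Hence $v=Q\sigma$ with $Q\in O(3)$. ∎

## 7. Proof of the Theorem

The implications (i) ⇒ (v) and (ii) ⇒ (vi) are immediate. Proposition 1 gives (v) ⇒ (vi), and (3) gives (iv) ⇒ (iii). Three implications remain.

**(vi) ⇒ (iv).** Propositions 2 and 3 give $\Theta=4\pi|d|$, where $d$ is the degree of $u/|u|$ on some large sphere. By (vi), $|d|=1$ and $\Theta=4\pi$. Since $d\ne0$, the map $u$ has a zero. Translate it to the origin, which does not change $\Theta$, and apply Proposition 4.

**(iii) ⇒ (ii).** The maps $x\mapsto u(Rx)$ and their Laplacians are bounded on $\{\frac12<|x|<2\}$, uniformly for $R\ge1$. So these maps are bounded in $C^{1,1/2}$ near $S^2$. In particular $|\nabla u|=O(|x|^{-1})$, and $\Theta<\infty$.

Along a subsequence of the radii of Proposition 2, $g$ and $n$ therefore converge in $C^1$ to a map $\omega:S^2\to S^2$ of degree $\pm1$. By (10), $D(\omega)=\Theta$ and $\operatorname{div}(\omega\times\nabla\omega)=0$. Now (C) gives $\Theta=4\pi$.

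**(iv) ⇒ (i).** It suffices to construct one local minimizer that has a zero. By Proposition 1, such a map satisfies (vi), so it has the form (iv). By invariance, every map of the form (iv) then satisfies (i).

Let $S_i$ be the reflection of $\mathbb R^3$ that changes the sign of the $i$-th coordinate. For $L>0$, consider the translation-invariant class

$$\mathcal A_L=\{w\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3):\ w(x+L\mathbf e_i)=S_iw(x),\ i=1,2,3\}.$$

For $w\in\mathcal A_L$ the density $e(w)$ is $L\mathbb Z^3$-periodic. By the direct method, the energy of a period cube has a minimizer $u_L\in\mathcal A_L$. A perturbation supported in any period cube extends to an element of $\mathcal A_L$. Hence

$$E(u_L,\Omega)\le E(u_L+\varphi,\Omega)\qquad\text{for all }\varphi\in H_0^1(\Omega;\mathbb R^3),\text{ whenever }\operatorname{diam}\Omega<L. \tag{18}$$

In particular, $u_L$ is a smooth entire solution of (1).

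The elements of $\mathcal A_L$ are sections of a rank-three vector bundle over the torus $\mathbb R^3/L\mathbb Z^3$. Any two smooth sections are homotopic. So all those transverse to the zero section have the same number of zeros modulo 2 [7, Ch. 2, §4]. The section

$$x\mapsto\Big(\sin\frac{\pi x_1}L,\ \sin\frac{\pi x_2}L,\ \sin\frac{\pi x_3}L\Big)$$

has exactly one zero on the torus, and that zero is nondegenerate. Therefore every smooth section vanishes somewhere. After a translation, $u_L(0)=0$.

By the universal bounds of §2, a subsequence of $u_L$ converges in $C^2_{\rm loc}$ as $L\to\infty$. The limit vanishes at the origin. Passing to the limit in (18), with $\Omega$ and $\varphi$ fixed, shows that it is a local minimizer. ∎
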